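\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\let\geq\geqslant
\let\leq\leqslant
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Rot}{Rot}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title{A short proof of the trace formula and of the high energy
expansion for the perturbed Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landau Hamiltonian in the plane is perturbed by a smooth rapidly
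decaying potential, so that each Landau level produces a cluster of
eigenvalues. For compactly supported potentials, Korotyaev and Pushnitski
found a complete asymptotic expansion of the first moment of the $n$'th
cluster as $n\to\infty$, together with a trace formula for these moments.
A short proof of their theorem is given, valid for all Schwartz class
potentials. It rests on the periodicity of the unperturbed evolution and on
the differential equation for the Laguerre functions. A factor of two in
the coefficient of $n^{-3/2}$ is corrected.
\end{abstract}

\section{Introduction and Main Result}\label{sec.a}

\textbf{1. Introduction.}
Fix $B>0$ and consider in $L^2(\R^2)$ the Landau Hamiltonian
$$
H=\Pi_1^2+\Pi_2^2,\qquad
\Pi_1=-i\frac{\partial}{\partial x_1}+\frac B2x_2,\qquad
\Pi_2=-i\frac{\partial}{\partial x_2}-\frac B2x_1 .
$$
Its spectrum is formed by the infinitely degenerate eigenvalues
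$\Lambda_n=B(2n+1)$, $n\geq0$, the Landau levels. Throughout the paper $V$
is a real function of the Schwartz class ${\mathcal S}(\R^2)$. Put
$\Delta_0=(-\infty,2B)$ and $\Delta_n=[\Lambda_n-B,\Lambda_n+B)$ for
$n\geq1$. The part of the spectrum of $H+V$ that lies in $\Delta_n$ is
called the $n$'th \emph{cluster}.

For $V\in C_0^\infty(\R^2)$, Korotyaev and Pushnitski \cite{KP} expanded the
first moment of the $n$'th cluster in powers of $n^{-1/2}$ and computed the
regularised sum of these moments. Later papers \cite{PRV,LR,HPUV} found the
limiting density of eigenvalues in the clusters for wider classes of
potentials and in other regimes. They deal with the leading order, and we
know of no proof of the theorem of \cite{KP} besides the original one. Our
purpose is to give a simpler proof.

\textbf{2. The moments $\mu_n$.}
The operators $H+V$ and $H$ are bounded from below, and their resolvents
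differ by a trace class operator (see the lines after \eqref{b.4}).
Therefore Krein's theory applies \cite[Chapter~8]{Ya}: the pair has a real
spectral shift function $\xi\in L^1(\R,(1+\lambda^2)^{-1}d\lambda)$, which
vanishes below both spectra and satisfies
\begin{equation}\label{a.1}
\Tr\bigl((H+V-z)^{-1}-(H-z)^{-1}\bigr)
=-\int_\R\frac{\xi(\lambda)}{(\lambda-z)^2}\,d\lambda
\end{equation}
for non-real $z$ and for $z$ below the spectra. As in \cite{KP}, we set
$$
\mu_n=\int_{\Delta_n}\xi(\lambda)\,d\lambda,\qquad n\geq0 .
$$
If $V\in C_0^\infty(\R^2)$ and $n$ is large, then $\mu_n$ is the sum of
$\lambda-\Lambda_n$ over the eigenvalues $\lambda$ of the $n$'th cluster;
see \cite[Section~1]{KP}.

\textbf{3. Main result.}
Denote
$$
I(V)=\int_{\R^2}\int_{\R^2}\frac{V(x)V(y)}{\abs{x-y}}\,dx\,dy .
$$

\begin{theorem}\label{thm}
Let $V\in{\mathcal S}(\R^2)$ be real. There are real numbers
$\alpha_0,\alpha_1,\dots$ such that
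\begin{equation}\label{a.2}
\mu_n\sim\sum_{i=0}^\infty\alpha_i\,n^{-i/2},\qquad n\to\infty .
\end{equation}
The first four of them are
\begin{equation}\label{a.3}
\alpha_0=\frac B{2\pi}\int_{\R^2}V(x)\,dx,\qquad
\alpha_1=\alpha_2=0,\qquad
\alpha_3=-\frac{\sqrt B}{32\sqrt2\,\pi^3}\,I(V).
\end{equation}
Furthermore,
\begin{equation}\label{a.4}
\sum_{n=0}^\infty(\mu_n-\alpha_0)=-\frac1{8\pi}\int_{\R^2}V(x)^2\,dx .
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
(1) For $V\in C_0^\infty(\R^2)$ this is Theorem~1.2 of \cite{KP}, except
that the formula for $\alpha_3$ is printed there with $16$ in place of $32$.
(All our references to \cite{KP} are to the arXiv text.) Since $I(V)>0$ for
$V\neq0$, the two formulae are incompatible. The discrepancy comes from a
slip in normalisation. By \cite[(1.11)]{KP},
$\mu_n^{(1)}=2\int_{\Delta_n}(\lambda-\Lambda_n)\xi(\lambda)d\lambda$, and
the factor $2$ is overlooked in \cite[(2.8)]{KP}. Once it is restored,
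\cite[(2.16)]{KP} becomes $\alpha_0^{(1)}=-8B\alpha_3$, and the value
$\alpha_0^{(1)}=B^{3/2}I(V)/(4\sqrt2\pi^3)$ found in \cite{KP} gives
exactly \eqref{a.3}.

(2) We use no result of \cite{KP}, but we keep three of its ideas: to
integrate the traces $\Tr(V(H-z)^{-1})^j$ over contours, to estimate the
resolvent by summing over the Landau levels, and to use the fact that every
singular term of such a trace contains a spectral projection of $H$.

(3) Averaging over a periodic evolution is the method of Weinstein \cite{W}
and Colin de Verdi\`ere \cite{CdV}. The Weyl calculus was applied to Landau
clusters in \cite{PRV}, and combined with averaging in \cite{HPUV}.
Integration over large circles and the separate treatment of the second
order correction are familiar in the theory of regularised traces;
cf.\ \cite{FM,MF}. The function $g$ in Section~\ref{sec.b} is, up to sign,
the logarithm of a regularised determinant, as in \cite{Ko}. The first step
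of Section~\ref{sec.e} is the Liouville--Steklov method
\cite[Chapter~VIII]{Sz}.

\textbf{4. Plan of the proof.}
In Section~\ref{sec.b} we deduce the theorem from two lemmas on the terms
of the perturbation series. These are proved in Sections \ref{sec.c}
and \ref{sec.d}. Both reduce to one statement about scalar integrals,
Lemma~\ref{l.laguerre}, whose proof is independent of the rest of the paper.

The saving comes from writing the resolvent as an integral over one period
of the evolution. In \cite{KP} the term of order $j$ contains a product of
$j$ confluent hypergeometric functions, which leads to Tricomi's series, to
products of Bessel and Neumann functions, and to multiple principal value
integrals. Here every term depends on $n$ through a single Laguerre
function, and is expanded by integration by parts and Taylor's formula. The
right-hand side of \eqref{a.4} appears as a boundary term. As a result we
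also dispense with the heat trace asymptotics and with the sharp bound on
the width of the clusters, for which \cite{KP} uses Agmon's estimate and
the theory of multipliers of integral kernels.

\textbf{5. Notation and normalisation.}
The trace class and the Hilbert--Schmidt class are $S_1$ and $S_2$. We write
$[x,y]=x_1y_2-x_2y_1$ and
$\widehat V(k)=\frac1{2\pi}\int e^{-ik\cdot x}V(x)dx$. A sequence belongs to
the class $\cA_d$ if it has a complete asymptotic expansion
$n^{-d/2}(\gamma_0+\gamma_1n^{-1/2}+\gamma_2n^{-1}+\cdots)$ with complex
coefficients. We call $\gamma_0$ its leading coefficient; it may vanish.

A dilation transforms $H+V$ into $2B(\widetilde H+\widetilde V)$, where
$\widetilde H$ has the field $1/2$ and
$\widetilde V(x)=V(x/\sqrt{2B})/(2B)$. Here $\mu_n=2B\widetilde\mu_n$,
$\int\widetilde V=\int V$, $\int\widetilde V^2=(2B)^{-1}\int V^2$ and
$I(\widetilde V)=(2B)^{-1/2}I(V)$. So \emph{we assume from now on that
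$B=1/2$}. Then $\Lambda_n=n+\frac12$, and we must prove that
$\alpha_3=-I(V)/(64\pi^3)$. We define $\alpha_0=\frac1{4\pi}\int V$.

The projection $P_n$ onto the $n$'th eigenspace of $H$ has the classical
kernel
\begin{equation}\label{a.5}
P_n(x,y)=\frac1{4\pi}\,\ell_n(\abs{x-y})\,e^{-i[x,y]/4},\qquad
\ell_n(r)=L_n(r^2/4)\,e^{-r^2/8},
\end{equation}
where $L_n$ is the Laguerre polynomial (see e.g.\ \cite{RW}; the sign of the
phase is the one that matches our $\Pi_1,\Pi_2$). We need only the following
standard properties \cite[Chapters V and VII]{Sz}:
\begin{gather}
\ell_n(0)=1,\qquad \abs{\ell_n}\leq1,\qquad
-\ell_n''-\frac1r\ell_n'+\frac{r^2}{16}\ell_n=\Lambda_n\ell_n,\label{a.6}\\
L_n'=-\sum_{m<n}L_m .\label{a.7}
\end{gather}

\section{Proof of the trace formula and of the expansion}\label{sec.b}

\textbf{1. Terms of the perturbation series.}
Let $R(z)=(H-z)^{-1}$ and $\rho(z)=\dist(z,\sigma(H))$. By \eqref{a.5}, for
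any bounded function $F\in L^2(\R^2)$,
\begin{equation}\label{b.4}
\norm{FR(z)}_{S_2}^2
=\frac{\norm F_{L^2}^2}{4\pi}\sum_{m=0}^\infty\abs{\Lambda_m-z}^{-2}.
\end{equation}
Taking $F=\abs V^{1/2}$, we see that both terms on the right of
$$
(H+V-z)^{-1}-R(z)=-R(z)VR(z)+R(z)V(H+V-z)^{-1}VR(z)
$$
belong to $S_1$. Also, $VR(z)$ is meromorphic with values in $S_2$. For
$j\geq2$ put $T_j(z)=\Tr(VR(z))^j$, and define $c_{j,r}(n)$ and $a_j(n)$ by
$$
T_j(z)=\sum_{r=1}^j\frac{c_{j,r}(n)}{(z-\Lambda_n)^r}+O(1),
\quad z\to\Lambda_n;
\qquad a_j(n)=\frac{(-1)^j}j\,c_{j,1}(n).
$$
The next two lemmas are proved in Sections \ref{sec.c} and \ref{sec.d}
respectively.

\begin{lemma}\label{l.poles}
For $j\geq2$ and $1\leq r\leq j$, the sequence $c_{j,r}$ belongs to
$\cA_{j-1}$.
\end{lemma}

\begin{lemma}\label{l.second}
One has
$$
\sum_{m<n}a_2(m)+\frac12a_2(n)=-\frac1{8\pi}\int_{\R^2}V(x)^2dx+\varepsilon(n),
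$$
where $\varepsilon\in\cA_1$ has the leading coefficient $I(V)/(32\pi^3)$.
\end{lemma}

\textbf{2. Estimates for the resolvent.}
For $\rho(z)\geq1/4$ and $\abs z\geq1$ we claim that
\begin{equation}\label{b.5}
\norm{VR(z)}_{S_2}^2\leq\frac C{\rho(z)},\qquad
\norm{VR(z)}\leq C\abs z^{-1/8}.
\end{equation}
If $\Lambda_{m_0}$ is a level nearest to $z$, then
$\abs{\Lambda_m-z}\geq\max\{\rho(z),\abs{m-m_0}/2\}$. So the sum in
\eqref{b.4} is at most $C/\rho(z)$, which is the first bound. Next,
$c_{2,2}(m)=\Tr(VP_m)^2$, so Lemma~\ref{l.poles} for the potential $V^2$
gives $\norm{VP_mV}^2\leq\Tr(V^2P_m)^2\leq C\Lambda_m^{-1/2}$. Hence
$$
\norm{VR(z)}^2=\norm{VR(z)R(z)^*V}
\leq C\sum_{m=0}^\infty\Lambda_m^{-1/4}\abs{\Lambda_m-z}^{-2}.
$$
The terms with $\Lambda_m\geq\abs z/2$ contribute $O(\abs z^{-1/4})$ and the
others $O(\abs z^{-1})$. This proves \eqref{b.5}.

For an integer $n\geq1$, let $\Gamma_n$ be the circle $\abs z=n$, traversed
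counterclockwise. On it $\abs{z-\Lambda_m}\geq\abs{n-\Lambda_m}\geq1/2$, and
hence $\abs{z-n}\leq2\abs{z-\Lambda_m}$. Consequently
\begin{equation}\label{b.6}
\max\{1,\abs{z-n}\}\leq2\rho(z)\quad\text{on }\Gamma_n,\qquad
\int_{\Gamma_n}\frac{\abs{dz}}{\rho(z)}=O(\log n).
\end{equation}

\textbf{3. Partial sums of the moments.}

\begin{lemma}\label{l.sum}
For every $N\geq2$,
\begin{equation}\label{b.7}
\sum_{m<n}(\mu_m-\alpha_0)=\sum_{j=2}^N\sum_{m<n}a_j(m)
+O(n^{-(N-1)/8}\log n),\qquad n\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Choose an integer $n_0>\norm V_{L^\infty}$ so large that
$\norm{VR(z)}\leq1/2$ in
$\Omega=\{z:\abs z>n_0,\ \rho(z)>1/4\}$. Since
\begin{equation}\label{b.8}
\abs{T_j(z)}\leq\norm{VR(z)}_{S_2}^2\norm{VR(z)}^{j-2},
\end{equation}
the function $g=\sum_{j\geq2}(-1)^jT_j/j$ is analytic in $\Omega$. We have
$T_j'=j\Tr(R(VR)^j)$, so the Neumann series gives
$$
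g'(z)=\Tr\bigl((H+V-z)^{-1}-R(z)\bigr)+\Tr\bigl(R(z)VR(z)\bigr).
$$
The last trace is $\alpha_0\sum_m(\Lambda_m-z)^{-2}$, because
$\Tr(P_mVP_m)=\alpha_0$ by \eqref{a.5}. Introduce the real measure
$d\nu=\xi(\lambda)d\lambda-\alpha_0\sum_m\delta_{\Lambda_m}$, supported in
$(-n_0,\infty)$. By \eqref{a.1},
$g'(z)=-\int(z-\lambda)^{-2}d\nu(\lambda)$ on the connected set
$\Omega\setminus[0,\infty)$. Thus on this set, with $z_0=-2n_0$,
\begin{equation}\label{b.9}
g(z)=g(z_0)+\int_\R\Bigl(\frac1{z-\lambda}-\frac1{z_0-\lambda}\Bigr)
d\nu(\lambda).
\end{equation}
The function $g$ has no jump across $\Omega\cap(0,\infty)$. By the Stieltjes
inversion formula $\nu$ vanishes there, and so \eqref{b.9} holds everywhere
in $\Omega$. For $n>n_0$, Cauchy's formula now yields
$$
\sum_{m<n}(\mu_m-\alpha_0)=\nu\bigl((-n,n)\bigr)
=\frac1{2\pi i}\int_{\Gamma_n}g(z)\,dz .
$$
It remains to evaluate the terms of $g$ with $j\leq N$ by residues and to
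estimate the sum of the others by \eqref{b.8}, \eqref{b.5} and \eqref{b.6}.
\end{proof}

\textbf{4. Terms of order three and higher.}

\begin{lemma}\label{l.higher}
For each $j\geq3$ one has $a_j(n)=O(n^{-2})$.
\end{lemma}

\begin{proof}
Combining \eqref{b.8} with the first bound in \eqref{b.5} and with
$\norm{VR(z)}\leq C/\rho(z)$, we get $\abs{T_j(z)}\leq C\rho(z)^{-2}$ on
$\Gamma_n$. So by \eqref{b.6},
$$
\sum_{m<n}\bigl((n-\Lambda_m)c_{j,1}(m)-c_{j,2}(m)\bigr)
=\frac1{2\pi i}\int_{\Gamma_n}(n-z)T_j(z)\,dz=O(\log n).
$$
By Lemma~\ref{l.poles}, $c_{j,2}(m)=O(m^{-1})$ and
$c_{j,1}(m)=\beta m^{-1}+\gamma m^{-3/2}+O(m^{-2})$ for some
$\beta,\gamma$. The first of these relations shows that
$$
\sum_{m<n}(n-\Lambda_m)c_{j,1}(m)=O(\log n).
$$
By the second, the left-hand side is $\beta n\log n+O(n)$, so $\beta=0$. It
then equals
$$
n\sum_{m=0}^\infty c_{j,1}(m)-\sum_{m=0}^\infty\min\{n,\Lambda_m\}c_{j,1}(m)
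=\mathrm{const}\cdot n-4\gamma\sqrt n+O(\log n),
$$
so $\gamma=0$ as well.
\end{proof}

\textbf{5. Proof of Theorem~\ref{thm}.}
Take $N=2$ in \eqref{b.7} and let $n\to\infty$. Since $a_2(n)\to0$,
Lemma~\ref{l.second} gives the trace formula \eqref{a.4}.

Subtracting \eqref{b.7} for two consecutive values of $n$, we find
\begin{equation}\label{b.10}
\mu_n=\alpha_0+\sum_{j=2}^Na_j(n)+O(n^{-(N-1)/8}\log n).
\end{equation}
Here $a_j\in\cA_{j-1}$ and $N$ is arbitrary, which proves \eqref{a.2}. The
coefficients are real because the $\mu_n$ are.

The same subtraction in Lemma~\ref{l.second} gives
$$
\frac{a_2(n)+a_2(n+1)}2=\varepsilon(n+1)-\varepsilon(n)
=-\frac{I(V)}{64\pi^3}\,n^{-3/2}+O(n^{-2}).
$$
Inserting the expansion of $a_2\in\cA_1$ and comparing the coefficients one
at a time, we obtain $a_2(n)=-\frac{I(V)}{64\pi^3}n^{-3/2}+O(n^{-2})$.
Together with Lemma~\ref{l.higher} and \eqref{b.10} for large $N$, this
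proves \eqref{a.3}. \qed

\begin{remark*}
Let $k\geq1$. Integrating $(z-\Lambda_n)^kg(z)$ over the circle
$\abs{z-\Lambda_n}=1/2$ and using \eqref{b.9}, we get for every $N>k$
$$
\int_{\Delta_n}(\lambda-\Lambda_n)^k\xi(\lambda)\,d\lambda
=\sum_{j=k+1}^N\frac{(-1)^j}jc_{j,k+1}(n)+O(n^{-(N-1)/8}).
$$
So this sequence belongs to $\cA_k$, which is the expansion
\cite[(1.12)]{KP} of the higher moments.
\end{remark*}

\section{The resolvent near a Landau level}\label{sec.c}

Here we reduce Lemma~\ref{l.poles} to Lemma~\ref{l.laguerre}. For $d\geq1$
let $Q=[-\pi,\pi]^d$. Given $s\in\R^d$ and $y=(y_1,\dots,y_d)\in(\R^2)^d$,
we write
$$
sy=s_1y_1+\dots+s_dy_d\in\R^2 .
$$
Let $\cG_d$ be the class of smooth functions $G(s,y)$ on $Q\times(\R^2)^d$
which, along with all their derivatives, decay faster than any power of
$\abs y$, uniformly in $s$.

\textbf{1. Traces along the unperturbed evolution.}
By \eqref{a.5}, the kernel of $P_nV$ belongs to ${\mathcal S}(\R^4)$. An
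operator with such a kernel is in $S_1$, and its trace is the integral of
the kernel over the diagonal. Put $V_t=e^{itH}Ve^{-itH}$ and
$$
\Theta_n(s)=\Tr(V_{s_1}\cdots V_{s_d}P_nV),\qquad s\in\R^d .
$$
As $e^{2\pi iH}=-1$, this function is $2\pi$-periodic in each variable.

\begin{lemma}\label{l.theta}
There is a function $G\in\cG_d$, independent of $n$, such that
\begin{equation}\label{c.1}
\Theta_n(s)=\int_{\R^{2d}}G(s,y)\,\ell_n(\abs{sy})\,dy,\qquad s\in Q .
\end{equation}
For $d=1$ and all $s\in\R$,
\begin{equation}\label{c.2}
\Theta_n(s)=\frac1{4\pi}\int_{\R^2}\abs{\widehat V(k)}^2
e^{i\abs k^2\sin s}\,\ell_n\bigl(4\abs k\sin\tfrac s2\bigr)\,dk .
\end{equation}
\end{lemma}

\begin{proof}
For $k,w\in\R^2$, the unitary operator $W(k,w)=e^{i(k\cdot x+w\cdot\Pi)}$
acts by
$$
(W(k,w)f)(x)=e^{ik\cdot(x+w/2)+i[w,x]/4}f(x+w).
$$
This formula and \eqref{a.5} give
\begin{align}
W(k,w)W(k',w')&=e^{i(k'\cdot w-k\cdot w')/2+i[w',w]/4}\,W(k+k',w+w'),
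\label{c.3}\\
\Tr(W(k,w)P_nV)&=\tfrac12e^{ik\cdot w/2}\,\widehat V(-k)\,\ell_n(\abs w).
\label{c.4}
\end{align}
The commutation relations are $i[H,x]=2\Pi$, $i[H,\Pi_1]=\Pi_2$,
$i[H,\Pi_2]=-\Pi_1$. Since $H$ is quadratic, $e^{itH}$ preserves
${\mathcal S}(\R^2)$ (see \cite[Chapter~4]{Fo}), and we can solve the linear
Heisenberg equations on this space. With $\Rot(\theta)$ denoting the
counterclockwise rotation by $\theta$, the result is
$$
e^{itH}(k\cdot x)e^{-itH}=k\cdot x+(A_tk)\cdot\Pi,\qquad
A_t=2\int_0^t\Rot(\theta)\,d\theta=4\sin\tfrac t2\,\Rot(\tfrac t2).
$$
Therefore $V_t=\frac1{2\pi}\int\widehat V(k)W(k,A_tk)\,dk$. Inserting this
into $\Theta_n$ and applying \eqref{c.3}, \eqref{c.4}, we obtain
$$
\Theta_n(s)=\frac1{2(2\pi)^d}\int_{\R^{2d}}e^{i\varphi(s,k)}\,
\widehat V\Bigl(-\sum_pk_p\Bigr)\prod_p\widehat V(k_p)\;
\ell_n\Bigl(\Bigl\lvert\sum_pA_{s_p}k_p\Bigr\rvert\Bigr)\,dk_1\cdots dk_d .
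$$
Here $\varphi$ is a real quadratic form in $k$ whose coefficients are smooth
in $s$ and independent of $n$. For $d=1$ it is
$\frac12k\cdot A_sk=\abs k^2\sin s$, which proves \eqref{c.2}. The matrix
$A_t/t$, equal to twice the identity at $t=0$, is smooth and invertible for
$\abs t\leq\pi$. So the substitution
\begin{equation}\label{c.5}
y_p=s_p^{-1}A_{s_p}k_p,\qquad p=1,\dots,d,
\end{equation}
gives \eqref{c.1} with $G\in\cG_d$.
\end{proof}

\textbf{2. Proof of Lemma~\ref{l.poles}.}
The operator $H-\Lambda_n$ has integer spectrum. Put
$U(t)=e^{it(H-\Lambda_n)}$. Checking on each eigenspace of $H$, we see that
for $0<\abs\zeta<1$
$$
R(\Lambda_n+\zeta)
=\int_0^{2\pi}\frac{i\,e^{-it\zeta}}{e^{-2\pi i\zeta}-1}\,U(t)\,dt ,
$$
the integral being taken in the strong sense. Expansion in $\zeta$ gives
\begin{equation}\label{c.6}
R(\Lambda_n+\zeta)=\sum_{m=-1}^\infty\zeta^mR_m,\qquad
R_m=\int_0^{2\pi}q_m(t)U(t)\,dt,
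\end{equation}
with polynomials $q_m$ that do not depend on $n$. In particular,
$R_{-1}=-P_n$ and $q_0(t)=i(t-\pi)/(2\pi)$.

Substitute \eqref{c.6} into $T_j$ and set $d=j-1$. A term with a negative
power of $\zeta$ must contain the factor $R_{-1}$. By cyclicity of the
trace, $c_{j,r}(n)$ is therefore a finite linear combination, with
coefficients independent of $n$, of traces
\begin{equation}\label{c.7}
\Tr(R_{m_1}V\cdots R_{m_d}VP_nV),\qquad m_p\geq-1 .
\end{equation}
Let $s_p=t_1+\dots+t_p$ and $s_0=0$. Since $U(t)P_n=P_n$,
$$
U(t_1)V\cdots U(t_d)VP_nV=V_{s_1}\cdots V_{s_d}P_nV .
$$
The map $t\mapsto s$ is a measure preserving bijection of the torus
$(\R/2\pi\Z)^d$, and the trace commutes with the integrals because
$P_nV\in S_1$. Hence \eqref{c.7} equals
$$
\int_Q\prod_{p=1}^d\widetilde q_{m_p}(s_p-s_{p-1})\;\Theta_n(s)\,ds,
$$
where $\widetilde q_m(t)=q_m(t)$ for $t>0$ and
$\widetilde q_m(t)=q_m(t+2\pi)$ for $t<0$. The hyperplanes $s_p=s_{p-1}$
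cut $\R^d$ into $2^d$ open cones. On each cone the product is a polynomial,
and it can be absorbed into the function $G$ of \eqref{c.1}. By
Lemma~\ref{l.laguerre}, each cone contributes a sequence of the class
$\cA_d$. \qed

\section{The second order term}\label{sec.d}

\begin{proof}[\textbf{Proof of Lemma~\ref{l.second}}]
By \eqref{c.6},
$$
a_2(n)=-\Tr(R_0VP_nV)=\frac i{2\pi}\int_0^{2\pi}(\pi-s)\Theta_n(s)\,ds .
$$
Put $u_n(s,k)=\ell_n(4\abs k\sin\frac s2)$. Formula \eqref{c.2} shows that
$\Theta_n(2\pi-s)=\overline{\Theta_n(s)}$, and so
\begin{equation}\label{d.1}
a_2(n)=-\frac1{4\pi^2}\int_0^\pi\!\!\int_{\R^2}\abs{\widehat V(k)}^2
(\pi-s)\sin(\abs k^2\sin s)\,u_n(s,k)\,dk\,ds .
\end{equation}
We have $u_n=L_n(v)e^{-v/2}$ with $v=2\abs k^2(1-\cos s)$. Thus by
\eqref{a.7},
$$
\partial_su_n=-2\abs k^2\sin s\,\Bigl(\sum_{m<n}u_m+\frac12u_n\Bigr).
$$
Let $b(s,k)=(\pi-s)\sinc(\abs k^2\sin s)$, where $\sinc t=(\sin t)/t$.
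Summation of \eqref{d.1} gives
$$
\sum_{m<n}a_2(m)+\frac12a_2(n)=\frac1{8\pi^2}\int_0^\pi\!\!\int_{\R^2}
\abs{\widehat V}^2\,b\;\partial_su_n\,dk\,ds .
$$
Integrate by parts in $s$. Since $b(\pi,k)=0$, $b(0,k)=\pi$ and
$u_n(0,k)=1$, the boundary term is
$-\frac1{8\pi}\int\abs{\widehat V}^2=-\frac1{8\pi}\int V^2$. What remains is
$$
\varepsilon(n)=-\frac1{8\pi^2}\int_0^\pi\!\!\int_{\R^2}
\abs{\widehat V}^2\,(\partial_sb)\,u_n\,dk\,ds .
$$
All derivatives of $b$ grow at most polynomially in $k$. After the
substitution \eqref{c.5}, Lemma~\ref{l.laguerre} therefore applies with
$d=1$, $K=(0,\infty)$, and shows that $\varepsilon\in\cA_1$. At $s=0$ we
have $y=2k$ and $\partial_sb=-1$, so the leading coefficient is
$$
\frac1{8\pi^2}\int_0^\infty\Bigl(\int_{\R^2}\abs{\widehat V(k)}^2
J_0(2\tau\abs k)\,dk\Bigr)d\tau .
$$
The inner integral is the mean over the circle $\abs w=2\tau$ of the function
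$$
\Phi(w)=\int_{\R^2}\abs{\widehat V(k)}^2e^{ik\cdot w}dk
=\int_{\R^2}V(x)V(x+w)\,dx .
$$
Hence the coefficient equals
$\frac1{8\pi^2}\cdot\frac1{4\pi}\int_{\R^2}\Phi(w)\abs w^{-1}dw
=I(V)/(32\pi^3)$.
\end{proof}

\section{Asymptotics of integrals with one Laguerre function}\label{sec.e}

\begin{lemma}\label{l.laguerre}
Let $G\in\cG_d$, and let $K\subset\R^d$ be an open cone with vertex at the
origin. Then the sequence
$$
F(n)=\int_{K\cap Q}\int_{\R^{2d}}G(s,y)\,\ell_n(\abs{sy})\,dy\,ds
$$
belongs to $\cA_d$. Its leading coefficient is
$\int_K\bigl(\int_{\R^{2d}}G(0,y)J_0(\abs{\tau y})\,dy\bigr)d\tau$, where
$J_0$ is the Bessel function.
\end{lemma}

\begin{proof}
Put $h=\Lambda_n^{-1/2}=n^{-1/2}(1+\frac1{2n})^{-1/2}$. It suffices to
expand $h^{-d}F(n)$ in non-negative integer powers of $h$.

1. We first expand $\ell_n(hr)$. Let ${\mathcal L}u=u''+u'/r+u$. By
\eqref{a.6}, the function $f(r)=\ell_n(hr)$ satisfies
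${\mathcal L}f=h^4r^2f/16$ and $f(0)=1$. Set $f_0=J_0$, so that
${\mathcal L}f_0=0$ and $f_0(0)=1$. For $m\geq1$ let $f_m$ be the even entire
solution, given by a power series, of
$$
{\mathcal L}f_m=r^2f_{m-1}/16,\qquad f_m(0)=f_m'(0)=0 .
$$
These functions do not depend on $n$. The remainders
$e_m=h^{-4m}(f-\sum_{i<m}h^{4i}f_i)$ obey the same recursion and initial
conditions, starting from $e_0=f$.

For a real smooth function $u$ and $r>0$ we have
$$
(u^2+u'^2)'=2u'{\mathcal L}u-2u'^2/r\leq2\abs{{\mathcal L}u}\,(u^2+u'^2)^{1/2}.
$$
So $\abs{u(r)}\leq\int_0^r\abs{{\mathcal L}u}$ whenever $u(0)=u'(0)=0$. As
$\abs{f_0}\leq1$ and $\abs{e_0}\leq1$, induction gives, for all $r\geq0$,
\begin{equation}\label{e.1}
\abs{f_m(r)}\leq r^{3m},\qquad
\Bigl\lvert\ell_n(hr)-\sum_{m<N}h^{4m}f_m(r)\Bigr\rvert\leq h^{4N}r^{3N}.
\end{equation}

2. Consider the operator $D=1-\Delta_y+\frac1{16}\abs s^2\abs{sy}^2$. It is
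formally symmetric in $y$, preserves $\cG_d$ and does not depend on $n$. The
differential equation in \eqref{a.6} implies
$$
D\,\ell_n(\abs{sy})=(1+\Lambda_n\abs s^2)\,\ell_n(\abs{sy}).
$$
Fix $N\geq1$ and an integer $M$ with $2M\geq5N+d$, and put $G_M=D^MG$.
Integrating by parts in $y$ and substituting $s=h\tau$, we obtain
\begin{equation}\label{e.2}
h^{-d}F(n)=\int_{K\cap h^{-1}Q}\frac{d\tau}{(1+\abs\tau^2)^M}
\int_{\R^{2d}}G_M(h\tau,y)\,\ell_n(h\abs{\tau y})\,dy .
\end{equation}

3. Apply Taylor's formula in the first argument of $G_M$, keeping the terms
of degree less than $N$. The remainder is
$O(h^N\abs\tau^N(1+\abs y)^{-L})$ for every $L$. Together with \eqref{e.1}
and $\abs{\tau y}\leq\abs\tau\abs y$, this shows that the inner integral in
\eqref{e.2} is
$$
\sum_{m<N}h^mp_m(\tau)+O\bigl(h^N(1+\abs\tau)^{4N}\bigr).
$$
The functions $p_m$ are defined on all of $\R^d$, do not depend on $n$, and
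are $O((1+\abs\tau)^{4N})$. By the choice of $M$, the function
$(1+\abs\tau)^{4N}(1+\abs\tau^2)^{-M}$ is integrable, and its integral over
the complement of $h^{-1}Q$ is $O(h^N)$. Consequently
$$
h^{-d}F(n)=\sum_{m<N}h^m\int_K\frac{p_m(\tau)\,d\tau}{(1+\abs\tau^2)^M}+O(h^N).
$$
Here $N$ is arbitrary, and by uniqueness of asymptotic expansions the
coefficients do not depend on $N$ or $M$. Thus $F\in\cA_d$. Finally,
$G_M(0,y)=(1-\Delta_y)^MG(0,y)$ and
$-\Delta_yJ_0(\abs{\tau y})=\abs\tau^2J_0(\abs{\tau y})$, so that
$$
p_0(\tau)=\int_{\R^{2d}}G_M(0,y)J_0(\abs{\tau y})\,dy
=(1+\abs\tau^2)^M\int_{\R^{2d}}G(0,y)J_0(\abs{\tau y})\,dy .
$$
This gives the stated leading coefficient.
\end{proof}

\end{document}
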